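\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Pa}{Pa}
\newcommand{\G}{\mathcal{G}_0}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{High-dimensional consistency of greedy equivalence search\\ without a growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greedy equivalence search (GES) and its adaptively restricted version (ARGES) are known to be consistent in sparse high-dimensional Gaussian models, provided that an oracle run of the forward phase stays sparse. The PC algorithm needs no such growth condition. We study when it can be removed. Suppose that all nonzero partial correlations are at least of order $n^{-d}$, where $n$ is the sample size. On graphs of bounded degree, PC is consistent for every $d<1/2$. We show that the threshold for GES is $1/3$. For $d<1/3$, GES and ARGES are consistent without the growth condition, and a bound on the eigenvalues can replace sparsity. For every $d>1/3$, there is a model of bounded degree in which GES fails for all values of the penalty parameter simultaneously. The positive result rests on a nearly optimal bound on the size of the connected components of a strongly faithful Gaussian DAG.

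\medskip\noindent
\emph{Keywords:} Bayesian network, structure learning, greedy equivalence search, strong faithfulness, high-dimensional data, consistency.
\end{abstract}

\section{Introduction}

A Bayesian network describes the conditional independence relations among a set of variables by a directed acyclic graph (DAG). Observational data determine this DAG only up to Markov equivalence, and structure learning is the task of estimating its equivalence class. Two standard methods are the constraint-based PC algorithm \citep{SGS} and the score-based greedy equivalence search (GES) \citep{C02}.

\citet{KB} proved that PC is consistent in high-dimensional Gaussian models under two main assumptions. The maximum degree is $O(n^{1-b})$, and the nonzero partial correlations are at least of order $n^{-d}$, with $d<b/2$. The second assumption is called strong faithfulness. The probability that it fails for random edge weights was studied by \citet{U13}.

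For GES, and for a hybrid version called ARGES, high-dimensional consistency was established by \citet{NHM}. Their Theorem 5.2 has an additional assumption, which we call the \emph{growth condition}. It bounds the degrees of the graphs that oracle versions of the forward phase can produce. They verified it for graphs with small connected components and, under a further gap condition, for forests. The difficulty is that a sparse model need not have a sparse search path. For instance, \citet{CM15} mention grid distributions that drive the forward phase into large cliques.

Later work has avoided this difficulty by changing the algorithm or the setting. \citet{C20} constructed variants of GES whose conditioning sets are no larger than the true maximum in-degree. \citet{ZC} obtained high-dimensional guarantees for a search with degree constraints and additional swap moves. \citet{A24} extended the large-sample theory of GES to nonparametric models, and \citet{GB13} treated the global optimum of the penalized likelihood. As far as we know, it has remained open whether GES itself is consistent under the assumptions used for PC.

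We show that it is not, and we find the range in which it is. For graphs of bounded degree, the results are summarized in Table \ref{tab}. For general degrees, we remove the growth condition when $d<b/3$, and when $d<1/3$ if the eigenvalues of the covariance matrix are bounded away from zero and infinity.

\begin{table}[ht]
\centering
\caption{Consistency on Gaussian DAGs of bounded degree with nonzero partial correlations at least of order $n^{-d}$.}\label{tab}
\begin{tabular}{lcc}
\toprule
 & $d<1/3$ & $1/3<d<1/2$\\
\midrule
PC \citep{KB} & yes & yes\\
GES \citep{NHM} & under the growth condition & under the growth condition\\
GES (this paper) & yes & false in general\\
\bottomrule
\end{tabular}
\end{table}

Section \ref{sec:prelim} fixes the terminology and the assumptions. Section \ref{sec:neg} presents the model in which GES is inconsistent. In Section \ref{sec:comp} we show that strong faithfulness forces all connected components to be small, and in Section \ref{sec:pos} we deduce consistency of GES and ARGES. Section \ref{sec:disc} lists the cases that remain open. The proofs are in the appendices.

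\section{Preliminaries}\label{sec:prelim}

\subsection{Graph and Bayesian network terminology}

We identify $p$ jointly Gaussian variables, with mean zero and positive definite covariance matrix $\Sigma$, with the nodes of a graph. We write $\rho_{ik|S}$ for the partial correlation of $i$ and $k$ given $S$, and call $|S|$ its \emph{order}. Its sample version $\hat\rho_{ik|S}$ is computed from the second moment matrix $\hat\Sigma$ of $n$ i.i.d.\ observations.

A DAG $\G$ is a \emph{perfect map} if $\rho_{ik|S}=0$ holds exactly when $S$ d-separates $i$ and $k$ in $\G$. Its equivalence class, or CPDAG, is denoted by $\mathcal C_0$. A DAG is an \emph{independence map} if all of its d-separations hold in the distribution. The \emph{conditional independence graph} (CIG) joins $i$ and $k$ when $(\Sigma^{-1})_{ik}\ne0$.

Two DAGs are equivalent if and only if they have the same skeleton and v-structures \citep{VP}. This is also the case if and only if they are connected by reversals of covered edges \citep{C95}, where $i\to k$ is \emph{covered} if $\Pa(k)=\Pa(i)\cup\{i\}$.

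\subsection{GES and ARGES}

Both algorithms start from the empty graph and minimize the $\ell_0$-penalized Gaussian score with penalty parameter $\lambda\ge0$. A \emph{move} $(i,k,S)$ of the forward phase adds $i\to k$ to a DAG in the current class in which $\Pa(k)=S$, without creating a cycle. By the v-structure criterion, the new class depends only on the old class and on $(i,k,S)$. The move changes the score by
\begin{equation}\label{eq:score}
\tfrac12\log(1-\hat\rho_{ik|S}^2)+\lambda
\end{equation}
\citep[Lemma 5.1]{NHM}. The forward phase makes the best move as long as the score decreases. The backward phase then does the same with deletions, which are the inverses of these moves. Ties are broken arbitrarily.

ARGES takes an undirected graph as additional input. ARGES-CIG may only add edges that belong to this graph or shield a v-structure of the current class. ARGES-skeleton is defined in the same way, with unshielded triples in place of v-structures. We call the input graph \emph{valid} if it contains the CIG or the skeleton of $\G$, respectively. We use two known facts.
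\begin{description}
\item[(F1)] If $\cH$ is not an independence map, then some move $(i,k,\Pa_\cH(k))$ has nonzero partial correlation and is allowed by ARGES with a valid input graph \citep[Corollary 4.1]{NHM}.
\item[(F2)] If $\cH$ is an independence map that is not equivalent to $\G$, then some DAG equivalent to $\cH$ has an edge whose deletion leaves an independence map \citep[Theorem 4]{C02}.
\end{description}
Deleting $i\to k$ from an independence map leaves an independence map if and only if $\rho_{ik|\Pa(k)\setminus\{i\}}=0$.

\subsection{Assumptions}

\begin{definition}
Let $0<c\le1/2$ and $0<M<1$. A distribution is \emph{$(c,M)$-faithful up to order $m$} if it has a perfect map and every partial correlation of order at most $m$ is zero or has absolute value in $[c,M]$.
\end{definition}

We let the distribution depend on $n$ and consider the assumptions of \citet{KB}.
\begin{description}
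\item[(A1)] (Gaussianity) The distribution is Gaussian and has a perfect map, with CPDAG $\mathcal C_{n0}$.
\item[(A2)] (dimension) $p_n=O(n^a)$ for some $a<\infty$.
\item[(A3)] (sparsity) The maximum degree of $\mathcal C_{n0}$ is $q_n=O(n^{1-b})$ for some $0<b\le1$.
\item[(A4)] (strong faithfulness) The distribution is $(c_n,M)$-faithful up to every order, where $M$ is fixed and $c_n^{-1}=O(n^d)$ for some $d>0$.
\end{description}
Under (A1)--(A4), PC is consistent if $d<b/2$. The growth condition, assumption (A5) of \citet{NHM}, requires that all nearly greedy oracle runs of the forward phase end with maximum degree $O(n^{1-b_2})$, for some $b_2>2d$. They then need strong faithfulness only up to the order given by this degree bound.

\section{Inconsistency of GES under the assumptions for PC}\label{sec:neg}

\begin{example}\label{ex}
Fix $d\in(1/3,1/2)$. Choose an integer $\Delta\ge64$ with $(2^{13}\Delta^3)^{1-2d}<\Delta/16$, which is possible because $3(1-2d)<1$. Put
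\[
L=\Big\lfloor\frac{\log n}{\log(2^{13}\Delta^3)}\Big\rfloor,\qquad w=\frac1{4\sqrt\Delta},\qquad\theta=L^{-2},\qquad c=n^{-d}.
\]
Take the complete $\Delta$-ary tree of depth $L$. We call its vertices \emph{hubs}, and write $o$ for the root and $v^-$ for the parent of $v$. Let $(h_v)$ be an unobserved Gaussian Markov process on this tree, with unit variances and correlation $w$ along each edge. At every hub we observe
\[
u_v=\theta h_v+\xi_v,\qquad u_v'=\theta h_v+\xi_v',\qquad y_v=h_v+r_vu_v,\qquad\text{where } r_v=2+\mathrm{depth}(v)/L,
\]
and the $\xi_v,\xi'_v$ are independent standard Gaussian variables. We also observe two standard Gaussian variables $z_1,z_2$ that have correlation $c$ and are independent of everything else.

The pair $(u_v,y_v)$ determines $h_v$. Accordingly, let $\G$ consist of the edge $z_1\to z_2$, the edges $u_v\to y_v$, and all edges from $\{u_v,y_v\}$ to $u'_v$ and from $\{u_{v^-},y_{v^-}\}$ to $\{u_v,y_v\}$. Its maximum degree is $2\Delta+4$.
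\end{example}

\begin{theorem}\label{thm:neg}
Let $d\in(1/3,1/2)$. For large $n$, the distributions in Example \ref{ex} have perfect map $\G$ and satisfy (A1)--(A4) with $b=1$ and $c_n=n^{-d}$. The eigenvalues of $\Sigma$ are bounded away from zero and infinity. Nevertheless,
\[
\mathbb P(\text{GES returns }\mathcal C_{n0}\text{ for at least one }\lambda\ge0)\longrightarrow0 .
\]
\end{theorem}

Thus PC is consistent in this model, whereas no choice of the penalty, data-driven or not, makes GES consistent.

The reason is as follows. If $\lambda$ is large, GES misses the weak edge between $z_1$ and $z_2$. If $\lambda$ is small, GES directs edges into the variables $y_v$, because $y_v$ is informative about $h_v$ mainly when $u_v$ is among its parents. The forward phase then joins all $u_v$ and $u'_v$ into one undirected clique, which contains about two thirds of the variables. At this point a single move maximizes $\hat\rho^2_{z_1y_o|S}$ over exponentially many sets $S$. The maximum exceeds $c^2$ by far, although $z_1$ is independent of the tree. The backward phase cannot undo all the resulting false edges.

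\begin{remark}
The proof also shows that the oracle forward phase with $\lambda=0$ reaches in-degree $2(p_n-2)/3$ in this model of bounded degree.
\end{remark}

\section{Strong faithfulness and the size of connected components}\label{sec:comp}

The quantity $\Sigma_{kk}(\Sigma^{-1})_{kk}$ is the \emph{variance inflation factor} of $k$. Let $B$ be a number such that
\begin{equation}\label{eq:B}
B\ge1\qquad\text{and}\qquad \log\{\Sigma_{kk}(\Sigma^{-1})_{kk}\}\le B\quad\text{for all }k.
\end{equation}
The second inequality holds when $B$ is the logarithm of the condition number of $\Sigma$. Sparsity gives another bound.

\begin{lemma}\label{lem:vif}
If $\G$ has maximum degree $q$ and all partial correlations of order less than $q$ are at most $M$ in absolute value, then all variance inflation factors are at most $(1+q)(1-M^2)^{-q}$.
\end{lemma}

\begin{theorem}\label{thm:comp}
For every $M<1$ there is a constant $C_M$ with the following property. Let $B$ satisfy \eqref{eq:B}, and put
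\begin{equation}\label{eq:m}
m=\big\lceil C_M\,B\,c^{-1}\log^2(1/c)\big\rceil .
\end{equation}
If the distribution is $(c,M)$-faithful up to order $m$, then every connected component of $\G$ has at most $m$ nodes.
\end{theorem}

The volume bounds of \citet{U13} show that strong faithfulness is unlikely for random edge weights. Theorem \ref{thm:comp} shows that on a large connected graph it is impossible, for every choice of weights that satisfies \eqref{eq:B}.

The idea is to add variables to a conditioning set one at a time. In a large component this can be done so that a partial correlation crosses zero in steps smaller than $c$, which strong faithfulness forbids.

\begin{remark}
The dependence on $c$ is optimal up to the logarithmic factor. Consider the star $X_j=X_0/\sqrt N+\xi_j$, $1\le j\le N$, with independent standard Gaussian $X_0$ and $\xi_j$. It satisfies \eqref{eq:B} with $B=1$, and its nonzero partial correlations lie between $1/(2N+1)$ and $1/\sqrt2$.
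\end{remark}

\section{High-dimensional consistency of GES and ARGES}\label{sec:pos}

\begin{theorem}\label{thm:pos}
There are absolute constants $C_1,C_2>0$ such that the following holds. Let the distribution be $(c,M)$-faithful up to the order $m$ in \eqref{eq:m}, let $nc^2\ge C_1m$, and put $\lambda=-\frac12\log(1-c^2/4)$. Then, with probability at least $1-2p^2\exp(-C_2nc^2)$, GES returns $\mathcal C_0$, and so do ARGES-CIG and ARGES-skeleton for every valid input graph.
\end{theorem}

All assumptions of Theorem \ref{thm:pos} concern the distribution, and none concerns the search path. The dimension may be as large as $\exp(o(nc^2))$. The input graph of ARGES only has to contain the CIG or the skeleton, and need not be equal to it.

\begin{corollary}\label{cor:pos}
Assume (A1), (A2) and (A4), and one of the following:
\begin{enumerate}
\item[(i)] (A3) holds and $d<b/3$;
\item[(ii)] \eqref{eq:B} holds with $B=n^{o(1)}$, and $d<1/3$.
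\end{enumerate}
Then there is a sequence $\lambda_n\to0$ for which GES returns $\mathcal C_{n0}$ with probability tending to one. The same is true for ARGES if its input graph is valid with probability tending to one.
\end{corollary}

Case (ii) contains no sparsity assumption. It covers bounded eigenvalues and, by Lemma \ref{lem:vif}, maximum degree $n^{o(1)}$. Combining Corollary \ref{cor:pos} with Theorem \ref{thm:neg} gives the threshold.

\begin{corollary}\label{cor:sharp}
Let $0<d<1/2$ and $d\ne1/3$. Then GES is consistent, with suitable penalties, for every sequence of distributions of bounded degree satisfying (A1)--(A4) if and only if $d<1/3$. The same statement holds with bounded eigenvalues in place of bounded degree.
\end{corollary}

\section{Discussion}\label{sec:disc}

Under the assumptions of \citet{KB}, the growth condition can be removed for $d<1/3$ on graphs of bounded degree, and it cannot be removed for $d>1/3$. The exponent has a simple interpretation. Strong faithfulness permits components with about $1/c$ nodes. GES may optimize over subsets of such a component, which can inflate a vanishing partial correlation to about $(cn)^{-1/2}$. This is smaller than $c$ precisely when $nc^3$ is large. Our example therefore gives a quantitative reason to limit the conditioning sets, as proposed by \citet{C20}.

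Several cases remain open. We do not treat $d=1/3$. If both the degree and $B$ grow polynomially, we do not know whether GES is consistent in the range $b/3\le d<\min(b/2,1/3)$. Theorem \ref{thm:neg} concerns the two-phase GES algorithm. It does not cover versions with further phases, or ARGES with the exact CIG or skeleton as input. Finally, when the growth condition does hold, the theorem of \citet{NHM} can allow larger $d$ and a lower order of strong faithfulness than Theorem \ref{thm:pos}.

\appendix

\section{Perturbation of partial correlations}

For positive definite matrices $A$ and $A'$, let $\delta(A,A')=\|A^{-1/2}(A'-A)A^{-1/2}\|_2$. For a fixed set $W$ of variables and $t>0$, the bound of \citet[Theorem II.13]{DS} on the singular values of a Gaussian matrix gives
\begin{equation}\label{eq:DS}
\mathbb P\{\delta(\Sigma_{WW},\hat\Sigma_{WW})>3\eta\}\le2e^{-t}\qquad\text{if }\ \eta=(\sqrt{|W|}+\sqrt{2t})/\sqrt n\le1 .
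\end{equation}

\begin{lemma}\label{lem:pert}
Let $\delta(A,A')\le\eps\le1/4$, and let $\rho$ and $\rho'$ be the partial correlations of $i$ and $k$ given $S$ under $A$ and $A'$. Let $f$ and $g$ be the coefficient vectors of the residuals of $i$ and $k$ given $S$ under $A$, scaled to unit variance. Then, with absolute constants,
\[
\rho'=f^TA'g+O(\eps|\rho|+\eps^2),\qquad\rho'=\rho+O(\eps).
\]
\end{lemma}

\begin{proof}
Since $f$ and $g$ differ from positive multiples of the $i$th and $k$th unit vectors by vectors supported on $S$, the number $\rho'$ is the $A'$-correlation of their $A'$-residuals given $S$. For $x$ supported on $S$ we have $|f^TA'x|=|f^T(A'-A)x|\le\eps\|x\|_A$. Hence the $A'$-projection of $f$ on these vectors has norm $O(\eps)$, and likewise for $g$. Therefore $\rho'=(f^TA'g+O(\eps^2))(1+O(\eps))$. Finally, $f^TA'g=\rho+O(\eps)$.
\end{proof}

\section{Proofs for Section \ref{sec:neg}}

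In this appendix $n$ is large, constants depend only on $\Delta$, and all error terms are uniform over nodes and conditioning sets.

Let $U$ be the set of all $u_v$ and $u'_v$, let $Y$ be the set of all $y_v$, and put $V=U\cup Y$. We call $u_v$ and $y_v$ \emph{partners}. The \emph{length} $D(i,k)$ of a pair in $V$, or of an edge or move between them, is the distance between their hubs. Let $U_v$ consist of the elements of $U$ whose hub lies in the subtree rooted at $v$, and put
\[
P_o=U,\qquad P_v=U_v\cup\{u_{v^-},y_{v^-}\}\quad(v\neq o).
\]

\subsection{Partial correlations in Example \ref{ex}}

Given a conditioning set $S$ and $i\in V\setminus S$, define
\[
e_i=\begin{cases}
1&\text{if }i=y_v,\ u_v\in S,\\
1/(1+r_v^2)&\text{if }i=y_v,\ u_v\notin S,\\
19/20&\text{if }i=u_v,\ y_v\in S,\\
\theta^2&\text{otherwise.}
\end{cases}
\]
In the last case we call $i$ \emph{weak}. In the second case $1/10\le e_i\le1/5$.

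\begin{lemma}\label{lem:pc}
Let $i,k\in V$ be distinct, $S\subseteq V\setminus\{i,k\}$, $D=D(i,k)$ and $\rho=\rho_{ik|S}$. If $i$ and $k$ are partners, then $3/4\le\rho^2\le19/20$. Otherwise the following hold.
\begin{enumerate}
\item[(a)] If $S$ contains both partners at some hub on the path between the hubs of $i$ and $k$, ends included, then $\rho=0$. If not, then $|\rho|\ge\kappa\theta^2(w/2)^D$ for a constant $\kappa>0$.
\item[(b)] $\rho^2\le(1+O(\theta))\,e_ie_kw^{2D}$. If $S\subseteq U$, then $\rho>0$ and $\rho^2=(1+O(\theta))\,e_ie_kw^{2D}$.
\item[(c)] If $D=1$ and $S$ contains the partners of both $i$ and $k$, then $\rho^2\ge w^2/2$.
\item[(d)] If $k=y_v$, $i\in U_v$ and $u_v\in S\subseteq P_v$, then $\rho^2\ge\theta^2w^{2D}/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variables of $S$ at a hub $x$ amount to a noisy observation of $h_x$ with some precision $\nu_x$. We have $\nu_x=\infty$ if $u_x,y_x\in S$, and $\nu_x\le2\theta^2$ if $y_x\notin S$. In the remaining case, $1/9\le\nu_x\le1/4+O(\theta)$.

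Given $S$, the process $h$ is still Markov on the tree. This gives the first claim in (a). If $\nu_x<\infty$ along a path, the conditional correlation of $h$ at its ends is the product of the conditional correlations along its edges. For an edge $\{x,x'\}$, this correlation is
\begin{equation}\label{eq:edge}
w\,\big\{(1+(1-w^2)\mu)(1+(1-w^2)\mu')\big\}^{-1/2},
\end{equation}
where $\mu$ is the total precision about $h_x$ of the observations on the side of $x$, and $\mu'$ is defined likewise.

Precision $\mu$ about a hub yields precision
\[
\frac{w^2\mu}{1+(1-w^2)\mu}\le\min\Big\{w^2\mu,\frac{w^2}{1-w^2}\Big\}
\]
about a neighbor. As $(\Delta+1)w^2/(1-w^2)\le1/15$, the total precision at a hub with $\nu_x<\infty$ is at most $1/3$. So \eqref{eq:edge} lies in $[3w/4,w]$, and $\Var(h_x|S)\in[3/4,1]$. If $S\subseteq U$, all precisions are $O(\theta^2)$, because $\sum_{x'}w^{2\,\mathrm{dist}(x,x')}\le2$.

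For partners at $v$, we get $\rho^2=r_v^2/(r_v^2+\Var(h_v|S))+O(\theta)$, which proves the first assertion. Now let $i$ have hub $v$. Given $S$, we can write $i$ as a constant plus $\gamma h_v$ plus independent noise of variance $\sigma^2$. In the four cases defining $e_i$, the pair $(\gamma,\sigma^2)$ equals
\[
(1,0),\qquad(1+r_v\theta,r_v^2),\qquad(-1/r_v,0),\qquad(\theta,1).
\]
The noise terms of two variables that are not partners are independent. Hence $\rho$ equals $R_iR_k$ times the conditional correlation of $h$ at the two hubs, where $R_i$ has the sign of $\gamma$ and
\[
R_i^2=\frac{\gamma^2\Var(h_v|S)}{\gamma^2\Var(h_v|S)+\sigma^2}.
\]
This gives (a) and (c). It also gives (b), since $L\theta^2\le\theta$, except for the factor $19/20$. That factor arises when $\nu_v\ge1/9$. It comes from \eqref{eq:edge} if $D\ge1$, and from $R_{u'_v}^2\le\theta^2\Var(h_v|S)\le0.9\,\theta^2$ if $D=0$.

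In (d), the observations outside the subtree of $v$ contribute precision at most $w^2/(1-w^2)$ at $v$, and this shrinks by a factor $w^2$ at each step down. All other contributions are $O(\theta^2)$. Hence $\rho^2\ge(1-5w^2-o(1))\,\theta^2w^{2D}$.
\end{proof}

The DAG $\G$ has no v-structures, so its d-separations are the separations in its skeleton. By Lemma \ref{lem:pc}, it is a perfect map, and all partial correlations are bounded away from one. The nonzero ones within $V$ are at least
\[
c'=\kappa\theta^2(64\Delta)^{-L}
\]
in absolute value.

The precision matrix of $h$ has diagonal entries in $[1,16/15]$. Its off-diagonal part has norm at most $2\sqrt\Delta\,w/(1-w^2)<0.51$. The vector $(u_v,u'_v,y_v)$ is the image of $(h_v,\xi_v,\xi_v')$ under a bounded linear map with bounded inverse. So the eigenvalues of $\Sigma$ are bounded away from zero and infinity.

Put $\eps=C\sqrt{p/n}$ for a large constant $C$, and $s=\theta(\Delta w)^L$. We have $p\asymp\Delta^L$, $n\asymp(2^{13}\Delta^3)^L$ and $s^2=\theta^2(\Delta/16)^L$. With the choice of $\Delta$, this yields
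\begin{equation}\label{eq:scales}
\eps^2\ll c\ll\eps\ll c'/L,\qquad c^2+p\eps^3+p^2\eps^4\ll s^2/n,
\end{equation}
where $x\ll x'$ means $x/x'\to0$. In particular $c\le c'$, and (A1)--(A4) hold.

\subsection{An event of high probability}

Let $\Sigma^\circ$ be $\Sigma$ with the correlation of $z_1$ and $z_2$ set to zero. We call a move \emph{null} if its partial correlation under $\Sigma^\circ$ is zero. Write $\langle\cdot,\cdot\rangle$ for sample second moments. Let $\mathcal F$ consist of the observed variables, of $h_o$, and of the standardized population residuals of a variable in $V$ given a set $P_v$. With probability tending to one, the following hold.
\begin{description}
\item[(E1)] $\delta(\Sigma^\circ,\hat\Sigma)\le\eps$.
\item[(E2)] $\langle z_1,z_2\rangle=(1+o(1))c$.
\item[(E3)] $\langle f,g\rangle=O(\sqrt{\log n/n})$ for all uncorrelated $f,g\in\mathcal F$.
\item[(E4)] $\sum_{v:\,\mathrm{depth}(v)=L}\max\{\langle z_1,u'_v\rangle,0\}\ge\Delta^L/(3\sqrt n)$.
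\end{description}
Here (E1) follows from \eqref{eq:DS} and $c\ll\eps$, and (E2) from $d<1/2$. Bernstein's inequality and $|\mathcal F|=O(p^2)$ give (E3).

For (E4), condition on the observations of $z_1$. The numbers $\langle z_1,u_v'\rangle$ are then centered Gaussian, with variances at least $(1+o(1))/n$ and a covariance matrix of norm $O(1/n)$. So the sum has mean at least $(1+o(1))\Delta^L/\sqrt{2\pi n}$. By the Gaussian Poincar\'e inequality, its variance is $O(\Delta^L/n)$.

From now on we work on this event, which does not depend on $\lambda$.

\subsection{The forward phase builds a large clique}

Let $\cH^*$ be a DAG in which $U$ is complete, $U$ has no parents outside $U$, $\Pa(y_v)=P_v$ for all $v$, and $z_1,z_2$ are isolated. By Lemma \ref{lem:pc}(a), it is an independence map for $\Sigma^\circ$. Every $P_v$ is a clique, so $\cH^*$ has no v-structures.

\begin{lemma}\label{lem:path}
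If $\lambda\le c^2$, the forward phase passes through the class of $\cH^*$.
\end{lemma}

\begin{proof}
Call $\rho^2_{ik|S}$ the \emph{strength} of a move $(i,k,S)$. By Lemma \ref{lem:pert} and \eqref{eq:scales}, null moves have $\hat\rho^2\ll c'^2$. All other moves improve the score and have $\hat\rho^2=(1+o(1/L))\rho^2$. So, as long as a non-null move exists, GES chooses one whose strength is maximal up to a factor $1+o(1/L)$. We follow the search through four stages, using Lemma \ref{lem:pc} throughout.

\medskip\noindent\emph{Stage 1: partners.}
Moves between partners have strength at least $3/4$, and all others have strength at most $2w^2$. So GES first joins all partners.

\medskip\noindent\emph{Stage 2: adjacent hubs.}
We show by induction that the class contains a DAG of the following form. It has the edges $u_v\to y_v$, and for $v\ne o$ it has edges into $y_v$ from a set $Q_v$ equal to $\emptyset$, $\{y_{v^-}\}$ or $\{y_{v^-},u_{v^-}\}$. Put $Q_o=\emptyset$. If $Q_v\ne\emptyset$, all edges into $y_v$ lie in v-structures. So the other DAGs in the class arise only by reversing edges $u_v\to y_v$ with $Q_v=\emptyset$.

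Call a move \emph{desired} if it adds the next element of some $Q_v$, with $u_v\in S$. A desired move has strength at least $w^2/11$. While one exists, no move with a weak endpoint or of length at least two is chosen. Consider the remaining moves between the hubs $v^-$ and $v$.

Suppose that $Q_v\neq\emptyset$. Then $y_v$ is not a parent of $u_v$, $u_{v^-}$ or $y_{v^-}$, so $u_v$ would be a weak endpoint. The only remaining move that is not desired is $y_v\to u_{v^-}$, when $Q_v=\{y_{v^-}\}$. Its strength is at most $(1/5+o(1))w^2$, against at least $w^2/2$ for the desired move.

Suppose that $Q_v=\emptyset$. Then $S$ does not contain the partner of the tail of the new edge, so the tail is $y_{v^-}$ or $y_v$. The desired move has strength $(1+O(\theta))w^2/(1+r_{v^-}^2)$. The other moves with tail $y_{v^-}$ lose a factor $19/20$ or more. Moves with tail $y_v$ have strength at most $(1+O(\theta))w^2/(1+r_v^2)$. They lose as well, because $(1+r_v^2)/(1+r_{v^-}^2)\ge1+2/(5L)$ and $\theta=L^{-2}$.

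Hence GES makes desired moves until $Q_v=\{y_{v^-},u_{v^-}\}$ for all $v\ne o$.

\medskip\noindent\emph{Stage 3: the parents of $Y$.}
Call a DAG \emph{regular} if $z_1,z_2$ are isolated, no edge points from $Y$ to $U$, and $Q_v\cup\{u_v\}\subseteq\Pa(y_v)\subseteq P_v$ for all $v$. Call $t\to y_v$ with $t\in U_v$ a \emph{target edge}. Let $j\le L$ be the smallest length of a missing target edge; it never decreases. We maintain the following invariant until all target edges are present:
\begin{quote}
The class contains a regular DAG. Its target edges have length at most $j$, and its edges within $U$ have length at most $j-2$.
\end{quote}

First consider the moves in a regular DAG. A missing target edge of length $j$ can be added and has strength at least $\theta^2w^{2j}/2$. We compare all other moves with this one.
\begin{itemize}
\item A target edge of length greater than $j$ has smaller strength.
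\item A move $i\to y_v$ with $i\notin P_v$ either creates a cycle or is null. Indeed, if the hub of $i$ is outside the subtree of $v$, then the partners at $v^-$ separate $i$ from $y_v$.
\item A move of length $D$ within $U$ has strength $(1+o(1))\theta^4w^{2D}$. Since $\theta\to0$, it can only be chosen if $D\le j-2$.
\item Consider a move $y_v\to t$ with $t\in U$, and let $x$ be the lowest common ancestor of $v$ and the hub of $t$. By acyclicity, the target edge $t\to y_x$ is missing, so $D(t,y_x)\ge j$. If $x\ne v$, the strength is at most $(1+o(1))\theta^2w^{2j+2}$. If $x=v$, then $u_v$ is not adjacent to $t$ by the invariant, and the strength is at most $(1/5+o(1))\theta^2w^{2j}$. In both cases the move is not chosen.
\end{itemize}
So a move chosen in a regular DAG preserves the invariant. It remains to consider other DAGs in the class.

Suppose that $\Pa(y_o)=\{u_o\}$. Then $j=0$, and all edges except $u_o\to y_o$ lie in v-structures. Reversing this edge creates new moves only into $y_o$ with $S=\emptyset$ and into $u_o$ with $S=\{y_o\}$. Their tails are weak, so their strength is at most $(19/20+o(1))\theta^2$. They lose against $u'_o\to y_o$ with $S=\{u_o\}$, which has strength $(1+o(1))\theta^2$.

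Otherwise $u_o'\in\Pa(y_o)$, by the invariant. We check that no edge into $Y$ is covered in any regular DAG of the class. It then follows that all DAGs in the class are regular.
\begin{itemize}
\item An edge $t\to y_v$ with $t\in U$ and $v\ne o$ is not covered, because $y_{v^-}\notin\Pa(t)$.
\item An edge $y_{v^-}\to y_v$ is not covered, because $y_{v^-}$ has a parent outside $P_v$. This parent is $u'_o$ if $v^-=o$, and lies in $Y$ otherwise.
\item An edge $t\to y_o$ is not covered, because $y_o$ has another parent that is not adjacent to $t$. For $j\le1$ this is clear, as $U$ has no edges. For $j\ge2$, take a hub $x$ of depth $j-1$ in a branch of the root that does not contain the hub of $t$. Then $u'_x\in\Pa(y_o)$ and $D(t,u'_x)\ge j-1$.
\end{itemize}

\noindent\emph{Stage 4: completing $U$.}
The class now contains a regular DAG $\cH$ with $\Pa(y_v)=P_v$ for all $v$. We show by induction that, until $U$ is complete, GES adds a shortest missing pair within $U$ and retains such a DAG.

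All pairs of the maximal length $2L$ are missing at the start of this stage. So, by the induction hypothesis, one of them is missing as long as $U$ is not complete. Its two nodes have depth $L$ and lie in different branches. Hence for each $v\ne o$ one of them, say $t_v$, is outside $P_v$.

Let $\cH'$ be equivalent to $\cH$. Call a node of $U$ \emph{full} if it is adjacent to all other nodes of $U$. Every node that is not full is a parent of $y_o$ in $\cH'$, since this edge lies in a v-structure. For a child $v$ of the root, $y_o\to y_v$ holds in $\cH'$, because otherwise $t_v\to y_o\leftarrow y_v$ would be a new v-structure. By induction on the depth, the same reasoning gives $y_{v^-}\to y_v$ for all $v\ne o$. So nodes that are not full are ancestors of all of $Y$.

Next, suppose that $y_v\to t$ in $\cH'$ for some $v\neq o$ and $t\in P_v\cap U$. By acyclicity, $t$ is full and $t_v\to t$. Then $t_v\to t\leftarrow y_v$ is a new v-structure, which is impossible. Thus $\Pa_{\cH'}(y_v)=P_v$ for $v\ne o$.

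Now consider a move $i\to k$ in $\cH'$ with $i,k\in V$.
\begin{itemize}
\item If $k\in Y$, it is null or creates a cycle, as in Stage 3.
\item Suppose that $i=y_v$ and $k\in U$. Then $v\ne o$, and $k$ is not an ancestor of $y_v$. So $k$ is full, and $k\notin P_x$, where $x$ is the ancestor of $v$ at depth one. Both $y_o$ and $u_o$ are ancestors of $y_v$ and are adjacent to $k$, so both are parents of $k$. They separate $k$ from $y_v$, and the move is null.
\item If $i,k\in U$, then $k$ is not full, so $\Pa_{\cH'}(k)\subseteq U$. The strength is $(1+o(1))\theta^4w^{2D(i,k)}$. The same move can be made in the equivalent regular DAG that agrees with $\cH'$ on $U$.
\end{itemize}
Every missing pair in $U$ can be added to $\cH$ in some direction, so a shortest one is chosen. This completes the induction.
\end{proof}

\subsection{The first null move}

\begin{lemma}\label{lem:first}
In the class of $\cH^*$, the move with the largest $\hat\rho^2$ joins $\{z_1,z_2\}$ to $V$ and has $\hat\rho^2\ge s^2/(10n)$.
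\end{lemma}

\begin{proof}
All moves in this class are null. By Lemma \ref{lem:pert} and \eqref{eq:scales}, they satisfy $\hat\rho=\langle f,g\rangle+o(s/\sqrt n)$, where $f$ and $g$ are the standardized residuals under $\Sigma^\circ$.

\emph{A large move.} Let $T$ be the set of those $u'_v$ of depth $L$ for which $\langle z_1,u'_v\rangle>0$. The clique $U\cup\{y_o\}$ can be ordered arbitrarily without leaving the class. So $(z_1,y_o,T\cup\{u_o\})$ is a move. The residual of $y_o$ is $h_o-\beta u_o-\sum_{t\in T}\beta_tt$, and it has variance $1+o(1)$. Here $\beta=O(1)$, and $\beta_t=(1+o(1))\theta w^L$ by Lemma \ref{lem:pc}(b). By (E3) and (E4), this move has $|\hat\rho|\ge(1/3-o(1))s/\sqrt n$.

\emph{The competing moves.} A move between $z_1$ and $z_2$ has $\hat\rho\sim c\ll s/\sqrt n$. It remains to show that $\langle f,g\rangle=o(s/\sqrt n)$ for every move $(i,k,S)$ within $V$.

Since the class has no v-structures, $S\cup\{k\}$ is a clique, and $S$ separates $i$ from $k$ in the skeleton of $\cH^*$. The clique $S\cup\{k\}$ is contained in one of the cliques $K_v=P_v\cup\{y_v\}$, and then $i\notin K_v$.

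Suppose first that the hub of $i$ is outside the subtree of $v$. Then $i$ belongs to the clique $U\setminus P_v$ or is adjacent to a node in it. This clique contains $u'_{v^-}$, which is adjacent to all of $P_v$. Separation therefore forces $k=y_v$ and $S=P_v$, and (E3) gives the claim.

Otherwise $i\in Y$, and its hub lies in the subtree of a child $x$ of $v$. There is a path from $i$ to $y_x$ outside $K_v$, and $y_x$ is adjacent to all of $P_x\subseteq K_v$. Separation forces $k\notin P_x$ and $P_x\subseteq S$. The partners at $v$ belong to $P_x$ and separate $i$ from $K_v\setminus P_x$ in $\G$. Hence the residual $f$ of $i$ given $S$ is its residual given $P_x$, and it is uncorrelated with all of $K_v$.

Write $g=\sum_{t\in S\cup\{k\}}\beta_tt$. As the eigenvalues of $\Sigma$ are bounded, all $\beta_t$ are $O(1)$, and $\beta_t=O(|\rho_{kt|S\setminus\{t\}}|)$ for $t\in S$. All but at most four elements of $K_v$ lie in $U_v\setminus\{u_v\}$. Let $t\in S$ be such an element. If $k\in\{u_{v^-},y_{v^-}\}$, then $\beta_t=0$. Otherwise $k$ and $t$ are both weak, and $\beta_t=O(\theta^2w^{D(k,t)})$.

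Since $\Delta w\ge2$ and $\Delta w^2=1/16$, we may sum over paths that go $l$ steps up and then down to get
\[
\sum_{t\in U}w^{D(k,t)}=O\Big(\sum_{l\ge0}w^l(\Delta w)^{L+l}\Big)=O\big((\Delta w)^L\big).
\]
So $\sum_t|\beta_t|=O(\theta s)$. By (E3), $\langle f,g\rangle=O(\theta s\sqrt{\log n/n})=o(s/\sqrt n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:neg}}

Suppose that $\lambda>c^2$. By Lemma \ref{lem:pert}, (E2) and $\eps^2\ll c$, we have $\hat\rho_{z_1z_2|S}=(1+o(1))c$ uniformly in $S$. By \eqref{eq:score}, the edge between $z_1$ and $z_2$ is never added.

Suppose that $\lambda\le c^2$. By Lemma \ref{lem:path}, GES reaches the class of $\cH^*$. All later moves are null, and all later graphs are independence maps for $\Sigma^\circ$. For additions this is the Markov property. A deletion requires $\hat\rho=O(c)$, so its partial correlation under $\Sigma^\circ$ is $O(\eps)\ll c'$ and hence zero.

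Let $\Sigma^*$ agree with $\Sigma^\circ$ on the two diagonal blocks given by $V$ and $\{z_1,z_2\}$, and with $\hat\Sigma$ on the off-diagonal blocks. By (E1), $\delta(\Sigma^\circ,\Sigma^*)\le\eps$. For a positive definite matrix $A$, put
\[
\ell_A(\cH)=-\tfrac12\sum_k\log\Var_A(k\mid\Pa_\cH(k)).
\]
This is invariant under covered edge reversals, and adding an edge increases it by $-\frac12\log(1-\rho_A^2)$, where $\rho_A$ is the partial correlation of the move under $A$. Let $N(\cH)$ be the number of edges between $\{z_1,z_2\}$ and $V$, and define
\[
\Psi(\cH)=\ell_{\Sigma^*}(\cH)-\ell_{\Sigma^\circ}(\cH)-\lambda N(\cH).
\]
Then $\Psi(\cH)=0$ whenever $N(\cH)=0$. In particular, $\Psi(\cH^*)=\Psi(\G)=0$.

We follow $\Psi$ from $\cH^*$ to the output. The term $\ell_{\Sigma^\circ}$ stays constant, because all moves are null. For each move we apply Lemma \ref{lem:pert} with $A=\Sigma^\circ$, noting that the residuals $f$ and $g$ are each supported on one block.
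\begin{itemize}
\item For an addition or deletion within a block, $f^T\Sigma^*g=0$. So $\rho_{\Sigma^*}=O(\eps^2)$, and $\Psi$ changes by $O(\eps^4)$. There are at most $p^2$ such steps.
\item For an addition or deletion between the blocks, $f^T\Sigma^*g=f^T\hat\Sigma g$. So $\rho_{\Sigma^*}=\hat\rho+O(\eps^2)$ with $\hat\rho=O(\eps)$. The change in $\Psi$ equals the improvement in the score, which is positive, plus $O(\eps^3)$. There are at most $4p$ such steps.
\end{itemize}
By Lemma \ref{lem:first}, the first step is of the second kind and improves the score by at least $s^2/(20n)-c^2$. The output therefore satisfies
\[
\Psi\ge s^2/(20n)-c^2-O(p\eps^3+p^2\eps^4)>0,
\]
by \eqref{eq:scales}. So it contains an edge between $\{z_1,z_2\}$ and $V$, and it differs from $\mathcal C_{n0}$.\qed

\section{Proofs for Section \ref{sec:comp}}

\subsection{Proof of Lemma \ref{lem:vif}}

Write the model as a linear structural equation model along $\G$, with coefficients $\beta_{lk}$ and error variances $\sigma_k^2$. Then $(\Sigma^{-1})_{kk}=\sigma_k^{-2}+\sum_l\beta_{lk}^2\sigma_l^{-2}$, where $l$ ranges over the children of $k$.

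Put $\mu=1-M^2$. Conditioning on one more variable multiplies a variance by at least $\mu$, so $\Sigma_{kk}/\sigma_k^2\le\mu^{-q}$. For a child $l$ and $S=\Pa(l)\setminus\{k\}$, we have
\[
\frac{\beta_{lk}^2\Var(k|S)}{\sigma_l^2}=\frac{\rho_{kl|S}^2}{1-\rho_{kl|S}^2}\le\mu^{-1},\qquad\frac{\Sigma_{kk}}{\Var(k|S)}\le\mu^{-(q-1)}.
\]
Summing these bounds proves the lemma.\qed

\subsection{Matrices without small partial correlations}

We use the restricted invertibility theorem of \citet{BT}, in the following form due to \citet[Theorem 2, with $\epsilon=1/2$]{SS}. Every nonzero positive semidefinite $N\times N$ matrix $A$ has a principal submatrix $A_{JJ}$ with
\begin{equation}\label{eq:RI}
|J|\ge\Big\lfloor\frac{\operatorname{tr}A}{4\|A\|_2}\Big\rfloor\qquad\text{and}\qquad A_{JJ}\succeq\frac{\operatorname{tr}A}{4N}\,I .
\end{equation}

\begin{lemma}\label{lem:complete}
Let $R$ be an $N\times N$ covariance matrix that satisfies \eqref{eq:B}. Suppose that all its partial correlations, of all orders, are at least $c\le1/2$ in absolute value. Then $N\le CBc^{-1}\log(1/c)$ for an absolute constant $C$.
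\end{lemma}

\begin{proof}
The hypothesis on partial correlations is preserved by marginalizing, conditioning and rescaling. It is also preserved by inverting $R$. Indeed, for disjoint sets $J$ and $S$,
\begin{equation}\label{eq:dual}
\Cov_{R^{-1}}(J\mid S)=\{\Cov_R(J\mid(J\cup S)^c)\}^{-1},
\end{equation}
and inverting a $2\times2$ matrix only changes the sign of its correlation. We may assume that $N/B$ is large.

\medskip\noindent\emph{Step 1: reduction to bounded variance inflation.}
Let $\varphi(j)$ be the average of $\log\Var(k|S)$ over all $k$ and all sets $S\not\ni k$ of size $j$. It is nonincreasing, and $\varphi(0)-\varphi(N-1)\le B$. With $t=\lfloor(N-1)/\lceil B\rceil\rfloor$, there is therefore a $j$ with $\varphi(j)-\varphi(j+t)\le1$. By averaging, there are disjoint sets $S$ and $J$ of sizes $j$ and $t+1$ such that
\[
\log\frac{\Var(k|S)}{\Var(k|S\cup J\setminus\{k\})}
\]
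has mean at most $1$ over $k\in J$. It is then at most $2$ for at least half of the $k\in J$. Let $R_1$ be the correlation matrix of these variables given $S$. It has size at least $N/(4B)$, and the diagonal entries of $R_1^{-1}$ are at most $e^2$.

\medskip\noindent\emph{Step 2: reduction to bounded eigenvalues.}
Let $A$ be positive definite of size $N'$, with diagonal entries at most $\alpha$. The matrix $(I+A/\alpha)^{-1}\preceq\alpha A^{-1}$ has norm at most $1$ and, by Jensen's inequality, trace at least $N'/2$. By \eqref{eq:RI}, $A^{-1}$ has a principal submatrix of size at least $\lfloor N'/8\rfloor$ that is bounded below by $I/(8\alpha)$.

Applying this to $R_1$ gives a principal submatrix $\Theta$ of $R_1^{-1}$ with $\Theta^{-1}\preceq8I$. Applying it to $\Theta$ gives a principal submatrix of $\Theta^{-1}$ with eigenvalues in $[1/(8e^2),8]$ and size at least $N/(256B)-1$.

It therefore suffices to prove $N=O(c^{-1}\log(1/c))$ when the eigenvalues of $R$ lie in $[1/K,K]$, where $K=60$. This property passes to $R^{-1}$ and to all conditional covariance matrices. In particular, all conditional covariances have absolute value in $[c/K,K]$.

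\medskip\noindent\emph{Step 3: many variables that push one covariance towards zero.}
Call a triple of variables \emph{positive given $S$} if the product of its three conditional covariances is positive. If a positive definite $3\times3$ matrix has a negative product of off-diagonal entries, sign changes of the variables make all three entries negative. Its inverse then has positive off-diagonal entries, by the cofactor formula.

By \eqref{eq:dual}, after replacing $R$ by $R^{-1}$ if necessary, at least half of the $\binom N32^{N-3}$ pairs of a triple and a disjoint set $S$ are positive. In each such triple, mark a pair $\{k,l\}$ with the smallest absolute conditional covariance. There are $\binom N22^{N-2}$ choices of $(\{k,l\},S)$, so one of them is marked in at least $(N-2)/12$ triples $\{k,l,t\}$.

Condition on this $S$ from now on. After sign changes, these $(N-2)/12$ or more variables $t$ satisfy
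\[
x_t:=\Cov(k,t)\ge\gamma,\qquad x'_t:=\Cov(l,t)\ge\gamma,\qquad\text{where }\gamma:=\Cov(k,l)\ge c/K .
\]
The ratios $x'_t/x_t$ lie in $[c/K^2,K^2/c]$. Put $\eta=1/(2K^2)$. By the pigeonhole principle, there are $r>0$ and a set $T$ of these variables with $r\le x_t'/x_t\le(1+\eta)r$ on $T$ and $N-2=O(|T|\log(1/c))$.

\medskip\noindent\emph{Step 4: crossing zero in small steps.}
Let $T'\subseteq T$ have covariance matrix $\Gamma$, and restrict the vectors $x,x'$ to $T'$. Since $\|x'-rx\|\le\eta r\|x\|$,
\[
x^T\Gamma^{-1}x'\ge r\|x\|^2\Big(\frac1K-K\eta\Big)=\frac{r\|x\|^2}{2K}\ge\frac{|T'|\gamma^2}{4K}.
\]
Hence $\Cov(k,l|T')=\gamma-x^T\Gamma^{-1}x'\le0$ as soon as $|T'|\ge4K^2/c$.

On the other hand, suppose that $\Cov(k,l|T')>0$, so that it is at least $c/K$. By the Cauchy--Schwarz inequality,
\[
\sum_{t\in T\setminus T'}\frac{|\Cov(k,t|T')\Cov(l,t|T')|}{\Var(t|T')}\le K^3 .
\]
If $|T\setminus T'|>K^4/c$, one of these terms is less than $c/K$. For the corresponding $t$, the covariance $\Cov(k,l|T'\cup\{t\})$ is still positive. Starting from the empty set, we thus reach a set $T'$ with $|T'|\ge|T|-K^4/c$ and positive conditional covariance. It follows that $|T|<(K^4+4K^2)/c$.
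\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}

Suppose that the component of a node $v$ has more than $m$ nodes. Put $t=\lfloor m/2\rfloor$, and let $D$ be the smallest integer with $M^D<c$.

\medskip\noindent\emph{Step 1: a shallow tree.}
The CIG contains the skeleton of $\G$, and each of its edges joins nodes at distance at most two in the skeleton. We claim that the ball of radius $D+1$ around $v$ in the CIG has more than $t$ nodes.

Otherwise the ball is not the whole component, so the CIG has a shortest path $v=v_0,\dots,v_D$. Let $S$ be the rest of the ball. It contains all other neighbors of this path. Hence the precision matrix of the path given $S$ is a principal submatrix of $\Sigma^{-1}$, and it is tridiagonal with nonzero entries next to the diagonal. The inverse of such a positive definite matrix has no zero entries, and the path is a Markov chain given $S$. Therefore
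\[
0<|\rho_{v_0v_D|S}|=\prod_{j=1}^D|\rho_{v_{j-1}v_j|S}|\le M^D<c,
\]
which is a contradiction.

Breadth-first search from $v$ in the skeleton thus produces a rooted tree $\mathcal T$ with $t$ nodes and depth at most $2D+2$.

\medskip\noindent\emph{Step 2: a set of mutually d-connected nodes.}
For every node, fix a sink of $\G$ that is a descendant of it, possibly the node itself. Let $W$ be the set of nodes of $\mathcal T$ that are not sinks of $\G$. Call a node of $\mathcal T$ \emph{inner} if it has a successor in $\mathcal T$. Let $S_0$ consist of the chosen sinks of all inner nodes, so that $|S_0|\le t$. Two sinks are never adjacent, so every inner node that is a sink has a successor in $W$. Hence also $|S_0|\le2|W|$.

If $|W|\ge t/4$, let $J$ be a largest subset of $W$ whose nodes have equal depth in $\mathcal T$. Otherwise let $J$ consist of the sinks in $\mathcal T$ that are not in $S_0$; none of them is inner. In both cases
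\[
|J|\ge\frac{t}{4(2D+3)},\qquad J\cap S_0=\emptyset,
\]
and the interior of the path in $\mathcal T$ between any $k,l\in J$ consists of inner nodes outside $J$.

This path is open given $S_0\cup T$ for every $T\subseteq J\setminus\{k,l\}$. Indeed, its non-colliders are neither sinks nor in $J$, and its colliders have descendants in $S_0$. Since $|S_0\cup T|\le m$, we get $|\rho_{kl|S_0\cup T}|\ge c$.

\medskip\noindent\emph{Step 3: conclusion.}
The matrix $\Cov(J|S_0)$ satisfies \eqref{eq:B}, because marginalizing and conditioning do not increase variance inflation factors. By Lemma \ref{lem:complete},
\[
t\le4(2D+3)\,CBc^{-1}\log(1/c).
\]
Since $D\le1+\log(1/c)/\log(1/M)$, this contradicts \eqref{eq:m} if $C_M$ is large enough.\qed

\section{Proofs for Section \ref{sec:pos}}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By Theorem \ref{thm:comp}, all components of $\G$ have at most $m$ nodes. Apply \eqref{eq:DS} with $t=C_2nc^2$ to each of the at most $p^2$ sets that consist of one component and one further node. Take $C_1$ large and $C_2$ small. By Lemma \ref{lem:pert}, with the stated probability,
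\[
|\hat\rho_{ik|S}-\rho_{ik|S}|\le c/4\qquad\text{whenever $S$ is contained in the component of $k$.}
\]
Each of these $\rho_{ik|S}$ is zero or at least $c$ in absolute value. By \eqref{eq:score}, for such triples an addition improves the score if and only if $\rho_{ik|S}\neq0$, and a deletion improves it if and only if $\rho_{ik|S}=0$.

As long as no edge of the current graph joins two components of $\G$, every move involves a triple of this kind. A move between two components has $\rho_{ik|S}=0$ and is not made. By induction, no such edge ever appears.

By (F1), the forward phase can only stop at an independence map. The backward phase preserves this property, and by (F2) it can only stop at $\mathcal C_0$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:pos} and \ref{cor:sharp}]
By decreasing $c_n$, we may assume that $c_n\asymp n^{-d}$. In case (i), Lemma \ref{lem:vif} allows $B=O(n^{1-b})$, so $m=O(n^{1-b+d}\log^2n)$. In case (ii), $m=n^{d+o(1)}$. In both cases $m+\log p_n=o(nc_n^2)$, and Theorem \ref{thm:pos} gives Corollary \ref{cor:pos}. Corollary \ref{cor:sharp} follows from case (ii) and Theorem \ref{thm:neg}.
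\end{proof}

\end{document}
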